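\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Duality for mutually catalytic particle systems]{An Exact Duality and the Invariant Measures of Mutually Catalytic Branching Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two populations of particles moving on a countable set. Each particle branches critically, at a rate proportional to the number of particles of the other population at its site. We show that this system has an exact dual: a system of interacting diffusions with values in a planar domain determined by the branching law. The domain must be convex, and it is convex for binary, Poisson and geometric branching. Under this condition, for every branching rate and every symmetric motion, we prove that the infinite system is well posed, prove convergence to equilibrium, and find all invariant measures, with no moment or homogeneity assumption. On $\Z^d$ the extremal invariant measures form a two-parameter family if the motion is transient, and are one-type Poisson fields if it is recurrent. We also prove the coexistence dichotomy for infinite initial conditions for every critical branching law of finite variance.
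\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Spatial branching models in which one population regulates the reproduction of another have been studied for about thirty years. The basic example with interaction in both directions is the mutually catalytic model of Dawson and Perkins \cite{DP},
\begin{equation}\label{eq:DP}
\begin{cases}
du_t(x)=Qu_t(x)\,dt+\sqrt{\tilde\gamma u_t(x)v_t(x)}\,dB^1_t(x),\\
dv_t(x)=Qv_t(x)\,dt+\sqrt{\tilde\gamma u_t(x)v_t(x)}\,dB^2_t(x),
\end{cases}\qquad x\in\Z^d,
\end{equation}
where $Q$ generates a random walk and the Brownian motions are independent. Its theory rests on the self-duality found by Mytnik \cite{My}; see \cite{DM} for a survey. For $\theta\in[0,\infty)^2$, let $\omega_\theta$ be the law of the point at which planar Brownian motion started at $\theta$ first hits the boundary of the quadrant.

\begin{thm}[\cite{DP}]
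Let $Q$ generate simple random walk, and let $(u_0,v_0)\equiv\theta\in(0,\infty)^2$. Then $(u_t,v_t)$ converges in law. If $d\ge3$, both types are present in the limit. If $d\le2$, the limit is constant in space and its value has law $\omega_\theta$.
\end{thm}

Cox, Klenke and Perkins \cite{CKP} extended the convergence to initial laws having a global density in an $L^2$ sense. Cox, Dawson and Greven \cite{CDG} treated large finite systems.

Jamchi Fugenfirov and Mytnik \cite{JM} introduced the particle system underlying \eqref{eq:DP}. They constructed it for finitely many particles and proved the coexistence dichotomy for finitely many nearest neighbor walkers. They also obtained a finite system scheme for $d\ge3$ and small branching rates. They point out that the particle system is not self-dual, and they work with an approximate duality instead. The first problem they pose is to decide coexistence for more general motions and infinite initial conditions.

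The other usual tools are also missing. Families do not evolve independently. The natural coupling is not monotone, since an extra particle of one type makes particles of the other type die sooner. So even uniqueness of the equilibrium with given densities is not clear.

In this paper we show that the particle system does have an exact dual. We evaluate its generating function at \emph{complex conjugate} arguments for the two types. The two branching terms of the generator then add up to a real multiple of the planar Laplacian. We use this to develop the ergodic theory of the infinite system, including a description of all its invariant measures.

Let us mention the closest earlier work. The use of complex arguments for two types comes from \cite{My}, and our duality reduces to that one for small test functions (Remark~\ref{rem:My}). Generating function dualities between one-type particle systems and diffusions in a real interval go back to Shiga and Uchiyama \cite{SU}; see also Athreya and Swart \cite{AS}. Comparing initial states through a dual is the method of \cite{CKP}.

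All invariant measures were found by Liggett \cite{Li} for independent particles, and by Bramson, Cox and Greven \cite{BCG1,BCG2} for independent critical branching. As in \cite{Li}, we identify the mixing parameter by looking into the remote past. For one-type systems with locally dependent branching see Birkner \cite{Bi} and Birkner and Sun \cite{BS}; equilibria of infinite intensity are left open in \cite{BS}. We do not know of a classification without moment assumptions even for \eqref{eq:DP}.

\subsection{Paper overview}

Section~\ref{sec:main} describes the model and states the results. Section~\ref{sec:ex} constructs the process and computes moments. The duality is proved in Section~\ref{sec:dual}, convergence to equilibrium in Section~\ref{sec:conv}, and the classification in Section~\ref{sec:inv}. Section~\ref{sec:dich} treats general branching laws, and Section~\ref{sec:cor} specializes to $\Z^d$.

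\section{The Model and Main Results}\label{sec:main}

\subsection{Description of the Model}

Let $S$ be a countably infinite set and $p$ a symmetric irreducible stochastic matrix on $S$. Fix $\kappa,\gamma>0$, and put $Q=\kappa(p-I)$ and $P_t=e^{tQ}$, with kernel $p_t(x,y)$. We write $\ip\varphi\psi=\sum_x\varphi(x)\psi(x)$. Since $S$ is infinite,
\[
\|p_t(x,\cdot)\|_2^2=p_{2t}(x,x)\longrightarrow0\qquad\text{as }t\to\infty.
\]
The branching law $\nu=(\nu_k)_{k\ge0}$ has mean $1$, variance $\sigma^2\in(0,\infty)$ and generating function $f$. In particular $\nu_0>0$.

Following Liggett and Spitzer \cite{LS}, fix $o\in S$ and define the weight $\rho(x)=\sum_{n\ge0}2^{-n}p^n(o,x)$. It is positive and summable, $p\rho\le2\rho$, and $P_t\rho\le e^{\kappa t}\rho$. Put $\|\varphi\|=\ip{|\varphi|}\rho$. The state space is
\[
E=\{X=(\xi,\eta)\in\mathbb N_0^S\times\mathbb N_0^S:\ \|\xi+\eta\|<\infty\}.
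\]
It does not depend on $o$, and it carries every law with bounded means. Weak convergence, denoted by $\Rightarrow$, always refers to the product topology.

A function on $E$ is \emph{local} if it depends on finitely many sites. For bounded local $F$ put
\begin{align*}
LF(X)={}&\kappa\sum_{x,y}p(x,y)\xi(x)\big[F(\xi-\delta_x+\delta_y,\eta)-F(X)\big]\\
&+\kappa\sum_{x,y}p(x,y)\eta(x)\big[F(\xi,\eta-\delta_x+\delta_y)-F(X)\big]\\
&+\gamma\sum_{x}\xi(x)\eta(x)\sum_k\nu_k\big[F(\xi+(k-1)\delta_x,\eta)+F(\xi,\eta+(k-1)\delta_x)-2F(X)\big].
\end{align*}
This is the generator of \cite{JM}. It satisfies
\begin{equation}\label{eq:Lbound}
|LF(X)|\le C_F\big(\|\xi+\eta\|+\|\xi\|\,\|\eta\|\big).
\end{equation}

\begin{defn}
A \emph{solution} is an $E$-valued process $X_t=(\xi_t,\eta_t)$, adapted to a filtration $(\F_t)$ and with c\`adl\`ag coordinates, such that $\sup_{s\le t}\|\xi_s+\eta_s\|<\infty$ a.s.\ for every $t$, and $F(X_t)-\int_0^tLF(X_s)\,ds$ is a local martingale for every bounded local $F$.
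\end{defn}

A function $h:S\to[0,\infty)$ is \emph{harmonic} if $ph=h$. In that case $\|h\|=2h(o)$. Let $\mathcal H$ be the set of pairs $h=(h_1,h_2)$ of harmonic functions. We identify $\theta\in[0,\infty)^2$ with a constant pair. For $h\in\mathcal H$, let $\pi_h$ be the law on $E$ under which all $\xi(x),\eta(x)$ are independent and Poisson, with means $h_1(x),h_2(x)$.

\subsection{Main Results}

We begin with existence.

\begin{thm}\label{thm:ex}
For every initial law on $E$ there is a solution.
\end{thm}

To describe the dual, define for complex $|z|\le1$
\[
a(z)=\Re\big[(f(z)-z)\bar z\big],\qquad D=\overline{\{z:\ |z|<1,\ a(z)>0\}}.
\]
Our hypothesis on the branching law is the following.
\begin{itemize}
\item[(C)] The set $D$ is convex.
\end{itemize}

\begin{lem}\label{lem:examples}
Condition {\rm(C)} holds if $\nu$ is supported on $\{0,1,2\}$, if $\nu_k=2^{-k-1}$, and if $\nu$ is the Poisson law.
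\end{lem}

The dual process is a $D^S$-valued weak solution of
\begin{equation}\label{eq:dual}
dz_t(x)=Qz_t(x)\,dt+\sqrt{\gamma a(z_t(x))}\,dB_t(x),\qquad x\in S.
\end{equation}
Here the $B(x)$ are independent complex Brownian motions with standard real and imaginary parts. Let $D_{fin}$ be the set of $z\in D^S$ with $z(x)=1$ for all but finitely many $x$. The duality function is
\[
H(X,z)=\prod_{x\in S}z(x)^{\xi(x)}\,\overline{z(x)}^{\,\eta(x)}.
\]
The product converges absolutely when $\ip{\xi+\eta}{|1-z|}<\infty$, and $|H|\le1$.

\begin{thm}\label{thm:dual}
Assume {\rm(C)}.

(a) For each $z_0\in D_{fin}$, equation \eqref{eq:dual} has a $D^S$-valued weak solution. If $X$ is a solution independent of it, then
\begin{equation}\label{eq:duality}
\E H(X_t,z_0)=\E H(X_0,z_t),\qquad t\ge0.
\end{equation}

(b) For every initial law on $E$ the solution is unique in law, and it is a Markov process.
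\end{thm}

We write $T_t$ for the resulting semigroup on $E$. The next two theorems give its long time behavior. They hold for every $\gamma$ and every motion as above.

\begin{thm}\label{thm:conv}
Assume {\rm(C)}.

(a) For each $h\in\mathcal H$, the law $\pi_hT_t$ converges weakly to an invariant probability measure $\mu_h$ on $E$. For $z_0\in D_{fin}$ the limits $W_\infty(h_i)=\lim_t\ip{h_i}{1-z_t}$ exist a.s., and
\begin{equation}\label{eq:muh}
\int H(X,z_0)\,\mu_h(dX)=\E\exp\big(-W_\infty(h_1)-\overline{W_\infty(h_2)}\big).
\end{equation}

(b) Suppose that $\{(\xi_0(x)+\eta_0(x))/g(x):x\in S\}$ is uniformly integrable for some harmonic $g\ge1$. Suppose also that $(P_t\xi_0,P_t\eta_0)\Rightarrow h$ as $t\to\infty$, where $h$ is a random element of $\mathcal H$. Then $X_t\Rightarrow\E\mu_h$.
\end{thm}

\begin{thm}\label{thm:inv}
Assume {\rm(C)}. A probability measure on $E$ is invariant if and only if it equals $\int\mu_h\,\Pi(dh)$ for some probability measure $\Pi$ on $\mathcal H$.
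\end{thm}

We turn to coexistence, for which (C) is not needed. Consider two conditions on the motion.
\begin{itemize}
\item[(T)] $\int_0^\infty p_s(o,o)\,ds<\infty$.
\item[(R)] From any starting points, two independent $Q$-chains a.s.\ spend an infinite total time at the same site.
\end{itemize}
For a random walk on $\Z^d$ the difference of two copies is the same walk at double speed. So in that case (T) is transience and (R) is recurrence.

\begin{thm}\label{thm:dich}
Let $\nu$ be any critical law with variance in $(0,\infty)$. Let $X$ be a solution such that $(P_t\xi_0(o),P_t\eta_0(o))\to\theta\in[0,\infty)^2$ in probability.

(a) Assume {\rm(T)} and $\sup_{x,y}\E[\xi_0(x)+\eta_0(x)+\xi_0(x)\eta_0(y)]<\infty$. Then the laws of $X_t$ are tight. Under every limit point as $t\to\infty$, we have $(P_r\xi(o),P_r\eta(o))\to\theta$ in probability as $r\to\infty$. In particular, if $\theta_1\theta_2>0$, both types are a.s.\ present under every limit point.

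(b) Assume {\rm(R)} and that $\{\xi_0(x)+\eta_0(x):x\in S\}$ is uniformly integrable. Then
\[
X_t\Rightarrow\int\pi_{\theta'}\,\omega_\theta(d\theta').
\]
In particular, the probability that a given finite set contains both types tends to $0$.
\end{thm}

On the lattice these theorems combine as follows.

\begin{cor}\label{cor:Zd}
Assume {\rm(C)}, and let the motion be any symmetric irreducible random walk on $\Z^d$.

(a) If the walk is transient, the extremal invariant measures are exactly the $\mu_\theta$, $\theta\in[0,\infty)^2$. Under $\mu_\theta$ the means are $\theta_1$ and $\theta_2$, the variables $\xi(x)$ and $\eta(y)$ are uncorrelated, and
\[
\operatorname{Cov}(\xi(x),\xi(y))=\theta_11_{\{x=y\}}+\gamma\sigma^2\theta_1\theta_2\int_0^\infty p_{2s}(x,y)\,ds.
\]

(b) If the walk is recurrent, the extremal invariant measures are exactly the $\pi_\theta$ with $\theta_1\theta_2=0$, and $\mu_\theta=\int\pi_{\theta'}\,\omega_\theta(d\theta')$ for all $\theta$.

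(c) In both cases every invariant measure is a unique mixture of extremal ones. If $X_0$ is translation invariant with finite means, then $X_t\Rightarrow\E\mu_\Theta$. Here $\Theta$ is the conditional expectation of $(\xi_0(0),\eta_0(0))$ given the translation invariant $\sigma$-field.
\end{cor}

\begin{rem}\label{rem:My}
Write $1-z=e^{i\pi/4}u+e^{-i\pi/4}v$ with $u,v$ real. Near $z=1$ we have $a(z)=\sigma^2uv+o(u^2+v^2)$. So to leading order \eqref{eq:dual} is \eqref{eq:DP} with $\tilde\gamma=\gamma\sigma^2$, and $H$ is the self-duality function of \cite{My}. This accounts for the approximate duality of \cite{JM}.
\end{rem}

\begin{rem}
Condition (C) is a real restriction. If $\nu$ has bounded support, then
\[
a(1-re^{i\pi/4})=\frac{f'''(1)-3f''(1)}{6\sqrt2}\,r^3+O(r^4).
\]
By Lemma~\ref{lem:D} below, (C) therefore fails when $f'''(1)>3f''(1)$, for example when $\nu=\frac56\delta_0+\frac16\delta_6$. For such laws we prove Theorems~\ref{thm:ex} and~\ref{thm:dich} only. We expect the classification to remain true for them. On a general $S$ we do not determine which $\mu_h$ are extremal, and there are motions satisfying neither (T) nor (R); compare \cite{KP}.
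\end{rem}

\section{Moment computations and Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

Put $\Gamma\varphi(x)=\kappa\sum_yp(x,y)(\varphi(y)-\varphi(x))^2$ and $\E_0=\E[\,\cdot\,|\F_0]$.

\begin{lem}\label{lem:mom}
Let $X$ be a solution, $t>0$ and $0\le\varphi,\psi\le C\rho$. Put $\varphi_s=P_{t-s}\varphi$ and $\psi_s=P_{t-s}\psi$. Conditionally on $\F_0$, the processes $M_s=\ip{\xi_s}{\varphi_s}$ and $N_s=\ip{\eta_s}{\psi_s}$ are square integrable martingales on $[0,t]$, and $MN$ is a martingale. The conditional quadratic variation of $M$ is
\begin{equation}\label{eq:bracket}
\langle M\rangle_s=A_s+\int_0^s\ip{\xi_r}{\Gamma\varphi_r}\,dr,\qquad A_s=\gamma\sigma^2\int_0^s\ip{\xi_r\eta_r}{\varphi_r^2}\,dr,
\end{equation}
and similarly for $N$. Moreover
\begin{gather}
\E_0\xi_t=P_t\xi_0,\qquad\E_0\eta_t=P_t\eta_0,\qquad\E_0[\xi_t(x)\eta_t(y)]=P_t\xi_0(x)P_t\eta_0(y),\label{eq:mean}\\
\E_0(M_t-M_0)^2=\gamma\sigma^2\int_0^t\ip{P_r\xi_0\,P_r\eta_0}{\varphi_r^2}\,dr+\ip{P_t\xi_0}{\varphi^2}-\ip{\xi_0}{(P_t\varphi)^2}.\label{eq:var}
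\end{gather}
\end{lem}

\begin{proof}
The martingale problem says that the jumps of $X$ have the compensators given by the rates in $L$. Stop $X$ when $\|\xi_s+\eta_s\|$ exceeds $n$. The functions $\varphi_s$, $|Q\varphi_s|$ and $\Gamma\varphi_s$ are bounded by a multiple of $\rho$. So up to this stopping time the drift terms and the integrands in \eqref{eq:bracket} are bounded. The contribution of the sites outside a finite set $B$ tends to $0$ as $B\uparrow S$, by dominated convergence.

It\^o's formula thus extends from finite sums. It shows that $M$ and $N$ are locally square integrable martingales with the stated brackets. They have no common jumps, so $MN$ is a local martingale.

All three processes are nonnegative, hence supermartingales. This gives \eqref{eq:mean} with $\le$ in place of $=$. Now
\[
\ip{P_r\xi_0\,P_r\eta_0}{\varphi_r^2}\le\ip{\xi_0}{P_t\varphi}\ip{\eta_0}{P_t\varphi},\qquad
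\ip{P_r\xi_0}{\Gamma\varphi_r}=\frac{d}{dr}\ip{P_r\xi_0}{\varphi_r^2}.
\]
Therefore $\E_0\langle M\rangle_t<\infty$, and likewise for $N$. So $M$, $N$ and $MN$ are true martingales, and \eqref{eq:mean} and \eqref{eq:var} follow.
\end{proof}

The same stopping and truncation justify the later uses of It\^o's formula for $X$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
By splitting the initial law, we may assume that $\|\xi_0+\eta_0\|$ is bounded. Take finite sets $B_n\uparrow S$, and let $X^n$ be the Markov chain with generator $L$ started from $X_01_{B_n}$. As in \cite{JM}, it does not explode, because the number of particles along the jump chain is a nonnegative martingale.

By \eqref{eq:mean}, $e^{-\kappa s}\|\xi^n_s+\eta^n_s\|$ is a supermartingale. Hence the variables $\sup_{s\le t}\|\xi^n_s+\eta^n_s\|$ are tight. While this norm is below $K$, the coordinates at a site $x$ and their jump rate are bounded by a constant depending on $x$ and $K$. So $(X^n)$ is tight in the Skorokhod space. By lower semicontinuity, the norm of any limit point is bounded on bounded time intervals.

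Let $F$ be the indicator of a prescribed configuration on a finite set $B$. A move lowers a coordinate by at most one. Hence $LF$ is a bounded local function plus the terms describing jumps into $B$. These terms are bounded local functions multiplied by $\sum_{y\notin B}p(x,y)\xi(y)$ or $\sum_{y\notin B}p(x,y)\eta(y)$, with $x\in B$. Along $X^n$ these sums are bounded in $L^2$ by \eqref{eq:var}, and their tails are uniformly small in $L^1$ by \eqref{eq:mean}.

So the martingale property for $F$ passes to the limit. Such indicators determine the compensators of the jumps on every finite set. Hence every limit point is a solution.
\end{proof}

\section{Duality and Uniqueness. Proof of Theorem~\ref{thm:dual}}\label{sec:dual}

We assume (C) in Sections~\ref{sec:dual}--\ref{sec:inv}, except in the proof of Lemma~\ref{lem:examples}.

\subsection{The dual process}

Let $\K=\{w\in\mathbb C:|\Im w|\le\Re w\}$. On this wedge $|w|\le\sqrt2\,\Re w$.

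\begin{lem}\label{lem:D}
The set $D$ contains $[0,1]$ and has nonempty interior. We have $a\ge0$ on $D$ and $a=0$ on $\partial D$. Moreover $1-D\subset\K$, and there is $c>0$ such that $1-|z|\ge c|1-z|$ on $D$.
\end{lem}

\begin{proof}
For $0<x<1$ we have $f(x)>x$, so $a(x)>0$. On the unit circle, $a(z)=\sum_k\nu_k(\Re z^{k-1}-1)$. This is negative for $z\ne1$, since $\nu_0>0$. So $D$ meets the circle only at $1$, and the claims about the sign of $a$ follow by continuity.

As $z\to1$ in the disc, $f(z)-z=(\sigma^2/2+o(1))(1-z)^2$. Let $1-w\in D$. By convexity $1-tw\in D$ for $0<t\le1$, so
\[
0\le t^{-2}a(1-tw)\longrightarrow\tfrac12\sigma^2\Re w^2\qquad\text{as }t\downarrow0.
\]
Since $\Re w\ge0$, this gives $w\in\K$. Finally $1-|1-w|^2\ge\sqrt2|w|-|w|^2$ on $\K$. This proves the last claim near $z=1$, and compactness proves it elsewhere.
\end{proof}

To solve \eqref{eq:dual}, extend $\sqrt{\gamma a}$ by zero outside $D$; the extension is bounded and continuous. Replace the drift by $\kappa\big(\sum_yp(x,y)\operatorname{pr}(z(y))-z(x)\big)$, where $\operatorname{pr}$ is the nearest point projection onto $D$. The coefficients are continuous in the product topology, so the usual finite-dimensional approximation gives a weak solution (as in \cite{SS}).

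Let $\ell$ be a real affine function with $\ell\le0$ on $D$. Where $\ell(z_t(x))>0$, the noise at $x$ vanishes and the drift of $\ell(z_t(x))$ is negative. By It\^o's formula, $(\ell(z_t(x))^+)^3$ is nonincreasing, and hence zero. Since $D$ is a countable intersection of half-planes, the process stays in $D^S$ and solves \eqref{eq:dual}.

From now on $z_0\in D_{fin}$ and $w_t=1-z_t$. For $r\le t$, variation of constants gives
\begin{equation}\label{eq:mild}
w_t(x)=P_{t-r}w_r(x)-\sum_y\int_r^tp_{t-s}(x,y)\sqrt{\gamma a(z_s(y))}\,dB_s(y).
\end{equation}
So $\E w_t=P_tw_0$. Since $w_t(x)\in\K$, it follows that
\begin{equation}\label{eq:wmean}
\E|w_t|\le\sqrt2\,P_t|w_0|\le Ce^{\kappa t}\rho.
\end{equation}
In particular $H(X_0,z_t)$ is a.s.\ well defined.

\subsection{Proof of Theorem~\ref{thm:dual}}

Write $\partial_x=\partial/\partial z(x)$ and $\bar\partial_x=\partial/\partial\overline{z(x)}$. The generator of \eqref{eq:dual} is
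\[
\mathcal A=\sum_x\Big(Qz(x)\,\partial_x+Q\bar z(x)\,\bar\partial_x+2\gamma a(z(x))\,\partial_x\bar\partial_x\Big).
\]
Let $z\in D_{fin}$, and apply $L$ to $H(\cdot,z)$. The jumps of the $\xi$-particles from $x$ contribute $\kappa\sum_yp(x,y)(z(y)-z(x))\,\partial_xH=Qz(x)\,\partial_xH$. Those of the $\eta$-particles contribute $Q\bar z(x)\,\bar\partial_xH$.

For the branching at $x$, write $\zeta=z(x)$, $m=\xi(x)$ and $n=\eta(x)$. The factor $\zeta^m\bar\zeta^n$ is replaced by
\[
\gamma mn\,\zeta^{m-1}\bar\zeta^{n-1}\Big[(f(\zeta)-\zeta)\bar\zeta+(f(\bar\zeta)-\bar\zeta)\zeta\Big]=2\gamma a(\zeta)\,\partial_x\bar\partial_x\big(\zeta^m\bar\zeta^n\big).
\]
Hence
\begin{equation}\label{eq:gen}
LH(\cdot,z)(X)=\mathcal AH(X,\cdot)(z),\qquad z\in D_{fin}.
\end{equation}

The dual does not stay in $D_{fin}$, so we truncate. For finite $B$, let $z^B$ equal $z$ on $B$ and $1$ elsewhere, and put $H_B(X,z)=H(X,z^B)$. Then
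\begin{equation}\label{eq:trunc}
|H(X,z)-H_B(X,z)|\le\sum_{x\notin B}(\xi+\eta)(x)\,|1-z(x)|.
\end{equation}
Apply \eqref{eq:gen} at $z^B$. Since $a(1)=0$, the functions $LH_B$ and $\mathcal AH_B$ differ only in their first order terms. Using $|\partial_xH|\le\xi(x)$ and $|\bar\partial_xH|\le\eta(x)$, we get
\begin{equation}\label{eq:err}
|LH_B-\mathcal AH_B|(X,z)\le\kappa\sum_{(x,y)\notin B\times B}(\xi+\eta)(x)\,p(x,y)\,|1-z(y)|.
\end{equation}

By conditioning, we may take $X_0$ deterministic. Both $LH_B$ and $\mathcal AH_B$ satisfy \eqref{eq:Lbound} uniformly in $z$. By \eqref{eq:mean}, their absolute values at $(X_s,z_r)$ have locally bounded expectations. So $(s,r)\mapsto\E H_B(X_s,z_r)$ is absolutely continuous in each variable, with locally bounded partial derivatives $\E LH_B$ and $\E\mathcal AH_B$. By \cite[Lemma 4.4.10]{EK}, for almost every $t$,
\[
\E H_B(X_t,z_0)-\E H_B(X_0,z_t)=\int_0^t\E(LH_B-\mathcal AH_B)(X_s,z_{t-s})\,ds.
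\]
By \eqref{eq:err}, \eqref{eq:mean} and \eqref{eq:wmean}, the right-hand side is bounded by
\[
Ce^{\kappa t}\int_0^t\sum_{(x,y)\notin B\times B}P_s(\xi_0+\eta_0)(x)\,p(x,y)\rho(y)\,ds.
\]
The sum over all $(x,y)$ is at most $2e^{\kappa s}\|\xi_0+\eta_0\|$. So the bound tends to $0$ along a sequence $B\uparrow S$. By \eqref{eq:trunc} and \eqref{eq:wmean}, $\E H_B(X_0,z_t)\to\E H(X_0,z_t)$ locally uniformly in $t$. This proves \eqref{eq:duality} for almost every $t$. Both sides are right-continuous, so (a) follows.

The functions $H(\cdot,z)$, $z\in D_{fin}$, determine a law on $E$. Indeed, for finite $B$ the expectation of $H_B(X,z)$ is a power series in $(z(x),\overline{z(x)})_{x\in B}$. Its coefficients are the probabilities of the configurations on $B$. It is real analytic in the open unit polydisc, so it is determined by its values on the open set $(\operatorname{int}D)^B$.

Thus \eqref{eq:duality} determines the law of $X_t$ from that of $X_0$, and does so measurably in the initial state. The class of solutions is stable under time shifts and under conditioning on the past. The standard argument of \cite[Theorem 4.4.2]{EK} now gives (b). \qed

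\subsection{Proof of Lemma~\ref{lem:examples}}

Let $\nu$ be supported on $\{0,1,2\}$. Then $f(z)-z=\nu_2(1-z)^2$, and
\[
a(x+iy)=\nu_2\big(x(1-x)^2-(2-x)y^2\big).
\]
With $u=1-x$, the set $D$ is given by $0\le u\le1$ and $|y|\le u\sqrt{(1-u)/(1+u)}$. The last function has second derivative $(u-2)(1-u)^{-3/2}(1+u)^{-5/2}<0$. So $D$ is convex.

Let $\nu_k=2^{-k-1}$. With $w=1-z$ we have $a(z)=|z|^2\Re\big(w^2/(1-w^2)\big)$. So $D$ is given by $\Re w\ge0$ and $|w|^4\le\Re w^2$. This is one lobe of Bernoulli's lemniscate. Its boundary has curvature $3|w|$ and a right angle at $w=0$, so it is convex.

Let $\nu$ be Poisson. Then $a=|z|^2\Re b$, where $b(z)=e^{z-1}/z-1$. By the maximum principle, every component of $\{a>0\}$ has $0$ in its closure. So $D$ is connected.

Let $z\in\partial D\setminus\{0,1\}$. Then $\Re b=0$, $b'\ne0$, and $z$ is not real. The second derivative of $\Re b$ in the tangent direction $i/b'$ is $-\Re(b''/b'^2)$. With $w=1-z$ and $u=1/(1+b)=(1-w)e^w$, direct computation gives
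\[
\frac{b''}{b'^2}=u+\frac u{w^2},\qquad\frac{w^2}u=\frac bI,\qquad\text{where }I=\int_0^1te^{tw}\,dt.
\]
Clearly $\Re u>0$. By symmetry assume $\Im w>0$, so that $0<\arg I<1$. The angle $\alpha=-\arg z\in(0,\pi)$ satisfies $\sin\alpha>\Im w$. Hence $\arg(1+b)=\alpha-\Im w\in(0,\pi)$, and $b\in i(0,\infty)$. It follows that $\Re(b/I)>0$, and so $\Re(b''/b'^2)>0$. Thus the boundary curves towards $D$ at $z$.

Near $0$ the map $1/b$ is conformal, so $\partial D$ is an analytic arc there. Near $1$ the map $\sqrt b$ is conformal, so $\partial D$ consists of two analytic arcs with interior angle $\pi/2$. Therefore $D$ is locally convex at every point. A closed, connected, locally convex set is convex by Tietze's theorem \cite{Va}. \qed

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

We first describe the mass of the dual. A continuous complex martingale is \emph{conformal with clock $V$} if its real and imaginary parts are orthogonal and both have bracket $V$. A holomorphic function of such a process is a local martingale.

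\begin{lem}\label{lem:mass}
Let $u:S\to[0,\infty)$ satisfy $\|u\|<\infty$. Then $Y_s=\ip{P_{t-s}u}{w_s}$, $0\le s\le t$, is a $\K$-valued conformal martingale with clock
\[
\gamma\int_0^s\ip{(P_{t-r}u)^2}{a(z_r)}\,dr.
\]
If $h$ is harmonic, then $W_t(h)=\ip h{w_t}$ converges a.s., and its clock $V_t(h)=\gamma\int_0^t\ip{h^2}{a(z_r)}\,dr$ has a finite limit $V_\infty(h)$.
\end{lem}

\begin{proof}
For finitely supported $u$ the first claim follows from \eqref{eq:mild}. In general take finitely supported $u_n\uparrow u$, with corresponding martingales $Y^n$. For $m\ge n$, the process $Y^m-Y^n$ takes values in $\K$. Its real part is a nonnegative martingale, whose mean tends to $0$ as $n\to\infty$ by \eqref{eq:wmean}. So $Y^n\to Y$ in $L^1$ and uniformly in probability, and the brackets converge as well.

For harmonic $h$, the process $\Re W_t(h)$ is a nonnegative continuous martingale on $[0,\infty)$. It converges, so $V_\infty(h)<\infty$. Hence the imaginary part converges too.
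\end{proof}

For nonnegative $u,v$ of finite norm put
\[
\Psi_r(u,v)=\E\exp\big(-\ip u{w_r}-\ip v{\bar w_r}\big).
\]
The exponential is $1$-Lipschitz on the left half-plane. So \eqref{eq:wmean} gives
\begin{equation}\label{eq:Lip}
|\Psi_r(u,v)-\Psi_r(u',v')|\le\sqrt2\,\ip{|u-u'|+|v-v'|}{P_r|w_0|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conv}(a)]
Let $X_0$ have law $\pi_h$. By \eqref{eq:duality} and the Poisson generating function, $\E H(X_t,z_0)=\Psi_t(h)$. By Lemma~\ref{lem:mass}, this converges to the right-hand side of \eqref{eq:muh}. Since $\E X_t=h$, the laws are tight. So they converge to a law $\mu_h$ satisfying \eqref{eq:muh}. Its means are at most $h$, so it is carried by $E$.

By duality, $T_tH(\cdot,z_0)(X)=\E H(X,z_t)$. By \eqref{eq:trunc}, this differs from the bounded local function $\E H_B(X,z_t)$ by at most
\[
\sqrt2\sum_{x\notin B}(\xi+\eta)(x)\,P_t|w_0|(x).
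\]
As $B\uparrow S$, the integral of this error tends to $0$, uniformly over laws with means at most $h$. So we may let $s\to\infty$ in $(\pi_hT_s)T_tH(\cdot,z_0)=\pi_hT_{s+t}H(\cdot,z_0)$. This gives $\mu_hT_t=\mu_h$.
\end{proof}

Part (b) is the special case of the next proposition in which the initial state does not depend on $n$. The general case is needed in Section~\ref{sec:inv}.

\begin{prop}\label{prop:key}
Let $g\ge1$ be harmonic and let $t_n\to\infty$. Let $X^n$ be solutions with initial states $(\xi^n,\eta^n)$ such that
\[
\{(\xi^n(x)+\eta^n(x))/g(x):\ x\in S,\ n\ge1\}
\]
is uniformly integrable. If $(P_{t_n}\xi^n,P_{t_n}\eta^n)\Rightarrow h$, where $h$ is a random element of $\mathcal H$, then $X^n_{t_n}\Rightarrow\E\mu_h$.
\end{prop}

\begin{proof}
Choose $m$ with $\E(\xi^n+\eta^n)\le mg$ for all $n$. The same bound holds at time $t_n$, so the laws are tight. It remains to find the limit of $\E H(X^n_{t_n},z_0)=\E H((\xi^n,\eta^n),z_{t_n})$. We write $\xi,\eta,t$ for $\xi^n,\eta^n,t_n$.

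\emph{Step 1: the dual spreads out.} Fix $\delta>0$. Stop the stochastic integrals in \eqref{eq:mild} when $V_s(1)-V_r(1)$ reaches $\delta^3$. Since $\sum_xp_{t-s}(x,y)^2\le1$, Chebyshev's inequality gives
\[
\PP\big(\|w_t-P_{t-r}w_r\|_2>\delta\big)\le\PP\big(V_\infty(1)-V_r(1)\ge\delta^3\big)+2\delta.
\]
For fixed $r$, the function $w_r$ is a.s.\ summable. So, as $t\to\infty$,
\[
\|P_{t-r}w_r\|_\infty\le\sum_y|w_r(y)|\,p_{2(t-r)}(y,y)^{1/2}\longrightarrow0.
\]
Since $V_\infty(1)<\infty$, we conclude that $\|w_t\|_\infty\to0$ in probability.

For $\Re w\ge0$ we have $|1-w-e^{-w}|\le|w|^2/2$. Therefore
\[
\big|H((\xi,\eta),z_t)-\exp(-\ip\xi{w_t}-\ip\eta{\bar w_t})\big|\le\|w_t\|_\infty\ip{\xi+\eta}{|w_t|}.
\]
The last factor has mean at most $\sqrt2\,m\ip g{|w_0|}$. So the left-hand side tends to $0$ in probability.

\emph{Step 2: the late noise of the dual is negligible.} We claim that
\[
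\Delta_r(\xi):=\ip\xi{w_t}-\ip{P_{t-r}\xi}{w_r}\longrightarrow0
\]
in probability as $r\to\infty$, uniformly over $n$ with $t_n\ge r$.

Write $\xi=\xi'+\xi''$ with $\xi'=\xi\wedge kg$. By uniform integrability, $\E\xi''\le\varepsilon_kg$ with $\varepsilon_k\to0$ as $k\to\infty$. So \eqref{eq:wmean} gives
\[
\E|\Delta_r(\xi'')|\le2\sqrt2\,\varepsilon_k\ip g{|w_0|}.
\]
Given $\xi$, Lemma~\ref{lem:mass} shows that $\Delta_r(\xi')$ is the increment over $[r,t]$ of a conformal martingale. Since $P_s\xi'\le kg$, its clock increases by at most $k^2(V_\infty(g)-V_r(g))$ on this interval. Stopping as in Step 1 gives
\[
\PP(|\Delta_r(\xi')|>\delta)\le\PP\big(k^2(V_\infty(g)-V_r(g))\ge\delta^3\big)+2\delta.
\]
Choosing first $k$ and then $r$ large proves the claim. The same holds for $\eta$. Together with Step 1 this shows that
\begin{equation}\label{eq:approx}
\lim_{r\to\infty}\limsup_{n\to\infty}\big|\E H(X^n_{t_n},z_0)-\E\Psi_r(P_{t_n-r}\xi^n,P_{t_n-r}\eta^n)\big|=0.
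\end{equation}

\emph{Step 3: conclusion.} Write $P_t=\sum_jq_t(j)p^j$, where $q_t$ is the Poisson law with mean $\kappa t$. For fixed $r$,
\[
\E|P_{t-r}\xi-P_t\xi|\le mg\sum_j|q_{t-r}(j)-q_t(j)|,
\]
and the sum tends to $0$ as $t\to\infty$. By \eqref{eq:Lip}, we may therefore replace $P_{t_n-r}$ by $P_{t_n}$ in \eqref{eq:approx}.

By \eqref{eq:Lip} again, restricting the arguments of $\Psi_r$ to a finite set $B$ changes the expectation by at most $\sqrt2\,m\ip{g1_{B^c}}{P_r|w_0|}$. The same bound holds for $h$, by Fatou's lemma. So the assumed weak convergence gives
\[
\E\Psi_r(P_{t_n}\xi^n,P_{t_n}\eta^n)\longrightarrow\E\Psi_r(h).
\]
Finally $\Psi_r(h)\to\int H(\cdot,z_0)\,d\mu_h$ boundedly as $r\to\infty$, by part (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:inv}}\label{sec:inv}

The following lemma replaces moment assumptions. It says that the number of particles at a site is unlikely to be much smaller or much larger than its mean.

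\begin{lem}\label{lem:apriori}
Let $X_0$ be deterministic. Put $N=\xi_t(x)+\eta_t(x)$ and $m=\E N=P_t(\xi_0+\eta_0)(x)$. There is a constant $C$, depending only on $\nu$, such that
\[
\E\,2^{-N}\le\frac C{1+m},\qquad\E[N;\,N\ge K]\le\frac{Cm^{3/2}}{\sqrt K}\quad\text{for }K>2.
\]
\end{lem}

\begin{proof}
Start the dual from $z_0=1-\varepsilon\delta_x$, with $0<\varepsilon<1$. Then $\E(1-\varepsilon)^N=\E H(X_0,z_t)$. Let $Y$ be the martingale of Lemma~\ref{lem:mass} with $u=\xi_0+\eta_0$. Then $Y_0=\varepsilon m$ and
\[
|Y_t|\le\ip{\xi_0+\eta_0}{|w_t|}\le\sqrt2\,|Y_t|.
\]

By Lemma~\ref{lem:D},
\[
|H(X_0,z_t)|\le e^{-c|Y_t|}\le C\,\Re\frac1{1+Y_t}.
\]
The process $1/(1+Y_s)$ is a bounded martingale. Taking $\varepsilon=1/2$ gives the first bound.

For the second, note that $\Re(\delta+Y_s)^{3/2}$ is a local martingale for each $\delta>0$, and that it dominates $\cos(3\pi/8)|Y_s|^{3/2}$. Letting $\delta\downarrow0$ gives $\E|Y_t|^{3/2}\le C(\varepsilon m)^{3/2}$.

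Suppose that $|1-w_i|\le1$ for all $i$, and put $s=\sum_i|w_i|$. By telescoping,
\[
\Big|\prod_i(1-w_i)-1+\sum_iw_i\Big|\le\min(s^2/2,\,2s)\le2s^{3/2}.
\]
Apply this to the factors of $H(X_0,z_t)$. Since $\E[\ip{\xi_0}{w_t}+\ip{\eta_0}{\bar w_t}]=\varepsilon m$, we obtain
\[
\E\big[(1-\varepsilon)^N-1+\varepsilon N\big]\le C(\varepsilon m)^{3/2}.
\]
The integrand is nonnegative, and it is at least $\varepsilon N/2$ when $\varepsilon N\ge2$. Take $\varepsilon=2/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
By \eqref{eq:muh}, the map $h\mapsto\mu_h$ is measurable, and mixtures of the $\mu_h$ are invariant.

Conversely, let $\mu$ be invariant. Let $(X_n)_{n\in\Z}$ be the stationary Markov chain with kernel $T_1$ and marginal $\mu$. Put $\mathcal G_j=\sigma(X_i:i\le j)$ and $\mathcal G=\bigcap_j\mathcal G_j$.

For any random variable $U\ge0$, integrable or not, $\E[U|\mathcal G_j]\to\E[U|\mathcal G]$ a.s.\ in $[0,\infty]$ as $j\to-\infty$. On the events $\{\E[U|\mathcal G]\le K\}$ this is the reverse martingale theorem. On the event where $\E[U|\mathcal G]=\infty$ it follows by truncating $U$. Hence, by \eqref{eq:mean},
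\begin{equation}\label{eq:Theta}
\Theta_n(x):=\E[\xi_n(x)|\mathcal G]=\lim_{j\to-\infty}P_{n-j}\xi_j(x)\qquad\text{a.s.}
\end{equation}
Define $\Theta'_n$ in the same way from $\eta$.

\emph{Step 1: $\Theta$ and $\Theta'$ are finite.} Put $N_n(x)=\xi_n(x)+\eta_n(x)$. Apply Lemma~\ref{lem:apriori} conditionally on $\mathcal G_j$ and let $j\to-\infty$. This gives
\begin{gather}
\E\big[2^{-N_n(x)}\,\big|\,\mathcal G\big]\le\frac C{1+\Theta_n(x)+\Theta_n'(x)},\label{eq:fin}\\
\E\big[N_n(x);\,N_n(x)\ge K\,\big|\,\mathcal G\big]\le\frac{C(\Theta_n(x)+\Theta'_n(x))^{3/2}}{\sqrt K}.\label{eq:UI}
\end{gather}
The left-hand side of \eqref{eq:fin} is a.s.\ positive. So $\Theta_n(x)$ and $\Theta'_n(x)$ are a.s.\ finite.

\emph{Step 2: they are harmonic and do not depend on $n$.} The tower property gives $\Theta_n=P_{n-j}\Theta_j$ for $j\le n$. So for real $t$ we may define $\Theta_t=P_{t-j}\Theta_j$, using any integer $j\le t$. This is finite, because $\Theta_t\le e^{\kappa(n-t)}\Theta_n$ for $n\ge t$. For $t\ge j$,
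\begin{equation}\label{eq:series}
e^{\kappa t}\Theta_t(x)=e^{\kappa j}\sum_{k\ge0}\frac{\kappa^k(t-j)^k}{k!}\,p^k\Theta_j(x).
\end{equation}
Thus all derivatives of $t\mapsto e^{\kappa t}\Theta_t(x)$ are nonnegative on the whole line. By Bernstein's theorem \cite[Chapter IV]{Wi}, this function is a positive mixture of exponentials. Hence so is $t\mapsto\Theta_t(x)$, which is therefore convex.

A nonconstant convex function on $\mathbb R$ tends to infinity at one end. The sequence $(\Theta_n(x))_{n\in\Z}$ is stationary and finite, so this has probability zero. Therefore $\Theta_t$ does not depend on $t$. Comparing coefficients in \eqref{eq:series} gives $p\Theta_0=\Theta_0$. The same holds for $\Theta'$. So $h=(\Theta_0,\Theta'_0)$ is a $\mathcal G$-measurable random element of $\mathcal H$.

\emph{Step 3: the conditional law is $\mu_h$.} Work under a regular conditional probability given $\mathcal G$. Then $h$ is deterministic. Since $\mathcal G\subset\mathcal G_j$ for all $j$, the chain is still Markov with kernel $T_1$.

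Put $g=1+h_1+h_2$. By \eqref{eq:UI} with $K=kg(x)$ and integer $k>2$,
\[
\E\big[N_n(x)/g(x);\ N_n(x)/g(x)\ge k\,\big|\,\mathcal G\big]\le C/\sqrt k\qquad\text{for all }n,x.
\]
By \eqref{eq:Theta}, $(P_n\xi_{-n},P_n\eta_{-n})\to h$ a.s. So Proposition~\ref{prop:key} applies with initial states $X_{-n}$ and $t_n=n$. For every $n$, the state at time $t_n$ has the conditional law of $X_0$. Hence this law is $\mu_h$, and $\mu=\E\mu_h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dich}}\label{sec:dich}

In this section we do not assume (C). In both parts the means of $X_t$ are bounded, so the laws are tight.

\subsection{Proof of Theorem~\ref{thm:dich}(a) -- Transient case}

Let $m$ be the supremum in the hypothesis. Formula \eqref{eq:var} with $\varphi=p_r(o,\cdot)$ gives
\[
\E\big(P_r\xi_t(o)-P_{t+r}\xi_0(o)\big)^2\le m\Big(\gamma\sigma^2\int_r^\infty p_{2s}(o,o)\,ds+p_{2r}(o,o)\Big)=:\varepsilon(r).
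\]
By (T), $\varepsilon(r)\to0$. The tails of the sum defining $P_r\xi_t(o)$ are small in $L^1$, uniformly in $t$. So under every limit point, $\E[|P_r\xi(o)-\theta_1|\wedge1]\le\varepsilon(r)^{1/2}$. The same holds for $\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:dich}(b) -- Recurrent case}

Let $m=\sup_x\E(\xi_0+\eta_0)(x)$. We use the notation $M,N,A$ of Lemma~\ref{lem:mom} with $\psi=\varphi$. The second part of the next lemma is an analytic form of size-biasing with one ancestral line for each type; compare \cite{BS} for one type.

\begin{lem}\label{lem:rec}
Let $0\le\varphi\le C\rho$.

(a) For all $t,\ell,K>0$,
\[
\PP(A_t\ge K)\le\frac{m\ip1\varphi}\ell+\frac{2\sigma^2e^\ell}{\nu_0K}.
\]

(b) $\ip{\xi_t}\varphi\ip{\eta_t}\varphi\to0$ in probability as $t\to\infty$.
\end{lem}

\begin{proof}
(a) By convexity, every kind of jump makes a nonnegative contribution to the drift of $e^{-M_s}$. Deaths without offspring contribute
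\[
\gamma\nu_0e^{-M_s}\ip{\xi_s\eta_s}{e^{\varphi_s}-1-\varphi_s}\,ds\ge\frac{\nu_0}{2\sigma^2}\,e^{-M_s}\,dA_s.
\]
So $\E\int_0^te^{-M_s}dA_s\le2\sigma^2/\nu_0$. Also $\PP(\sup_sM_s>\ell)\le m\ip1\varphi/\ell$. These two bounds give (a).

(b) Let $Z,Z'$ be independent $Q$-chains, and let $J_u$ be the time they spend at the same site up to time $u$. For $\lambda>0$ put
\[
G_s(x,y)=\E_{x,y}\big[e^{-\lambda J_{t-s}}\varphi(Z_{t-s})\varphi(Z'_{t-s})\big],\qquad R_s=\sum_{x,y}G_s(x,y)\xi_s(x)\eta_s(y).
\]
Then $0\le G_s(x,y)\le\varphi_s(x)\varphi_s(y)$ and $R_t=M_tN_t$. By the Feynman--Kac formula, $(\partial_s+Q_x+Q_y)G_s=\lambda1_{\{x=y\}}G_s$. Since $\xi$ and $\eta$ have no common jumps, the drift of $R$ is
\[
\lambda\sum_xG_s(x,x)\xi_s(x)\eta_s(x)\,ds\le\frac\lambda{\gamma\sigma^2}\,dA_s.
\]
Stopping when $A$ reaches $K$, we get
\begin{equation}\label{eq:FK}
\E_0[M_tN_t;\,A_t<K]\le R_0+\lambda K/(\gamma\sigma^2).
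\end{equation}

The Feynman--Kac semigroup is symmetric. So for every $k$,
\[
R_0\le k^2\sum_{x,y}\varphi(x)\varphi(y)\,\E_{x,y}e^{-\lambda J_t}+\ip{(\xi_0-k)^+}{\varphi_0}N_0+M_0\ip{(\eta_0-k)^+}{\varphi_0}.
\]
By (R), the first term tends to $0$ as $t\to\infty$. The variables $M_0,N_0$ have bounded means. The two remaining factors have small means for large $k$, uniformly in $t$, by uniform integrability. Hence $R_0\to0$ in probability. In \eqref{eq:FK} let $t\to\infty$, then $\lambda\to0$, and then $K\to\infty$, using (a).
\end{proof}

Let $\phi_1,\phi_2:S\to[0,1/2]$ be nonzero and finitely supported, and put $\alpha_i=\ip1{\phi_i}$. Define
\begin{gather*}
F_r(X)=\prod_x(1-P_r\phi_1(x))^{\xi(x)}(1-P_r\phi_2(x))^{\eta(x)},\\
e(\theta)=e^{-\alpha_1\theta_1-\alpha_2\theta_2},\qquad U(\theta)=\int e\,d\omega_\theta.
\end{gather*}
The integral of $F_0$ under the claimed limit is $U(\theta)$. So it suffices to show that $\E F_0(X_t)\to U(\theta)$.

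\emph{Step 1: branching during the last $r$ units of time is negligible.} Apply It\^o's formula to $F_{r-s}(X_{t+s})$, $0\le s\le r$. The migration terms cancel the time derivative. For the branching terms use $0\le f(1-u)-(1-u)\le\sigma^2u^2/2$. With $\chi=\phi_1+\phi_2$, formula \eqref{eq:mean} gives
\begin{align*}
\big|\E[F_0(X_{t+r})|\F_t]-F_r(X_t)\big|&\le\gamma\sigma^2\int_0^r\ip{P_s\xi_t\,P_s\eta_t}{(P_{r-s}\chi)^2}\,ds\\
&\le\gamma\sigma^2r\,\ip{\xi_t}{P_r\chi}\ip{\eta_t}{P_r\chi}.
\end{align*}
The left-hand side is at most $1$. By Lemma~\ref{lem:rec}(b), it tends to $0$ in $L^1$ as $t\to\infty$.

\emph{Step 2: reduction to two martingales.} From now on $\varphi=p_r(o,\cdot)$. Thus $(M_t,N_t)=(P_r\xi_t(o),P_r\eta_t(o))$, and $(M_0,N_0)\to\theta$ in probability as $t\to\infty$. Comparing the products factor by factor,
\[
\E|F_r(X_t)-e(M_t,N_t)|\le m\sum_{i=1,2}\big(\|P_r\phi_i\|_2^2+\|P_r\phi_i-\alpha_i\varphi\|_1\big).
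\]
This tends to $0$ as $r\to\infty$. For the $\ell^1$ term, couple two chains from their first meeting, which exists by (R).

The function $U$ is harmonic in the open quadrant and continuous on the closed one. It equals $e$ on the boundary and vanishes at infinity. By Lemma~\ref{lem:rec}(b), $M_t\wedge N_t\to0$ in probability. So $\E|e(M_t,N_t)-U(M_t,N_t)|\to0$ as $t\to\infty$, for each $r$.

\emph{Step 3: $U(M,N)$ is almost a martingale.} Put $U^\delta=U(\cdot+\delta,\cdot+\delta)$. Then $U^\delta\to U$ uniformly as $\delta\to0$. Moreover $U^\delta$ is harmonic and has bounded derivatives up to order three on the closed quadrant.

Expand the jumps of $U^\delta(M_s,N_s)$ by Taylor's formula. The first order terms cancel, because $M$ and $N$ are martingales. The second order branching terms add up to $\frac12\Delta U^\delta\,dA_s=0$. Since $\|\varphi_s\|_\infty\le p_{2r}(o,o)^{1/2}$, the branching remainder is at most $C_\delta\,\varepsilon_1(r)\,dA_s$, where
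\[
\varepsilon_1(r)=\sum_k\nu_k(k-1)^2\min\big(1,|k-1|\,p_{2r}(o,o)^{1/2}\big)\longrightarrow0.
\]
The migration terms are at most $C_\delta\ip{\xi_s+\eta_s}{\Gamma\varphi_s}\,ds$. As in Lemma~\ref{lem:mom}, their integral has mean at most $C_\delta m\,p_{2r}(o,o)$. Stopping when $A$ reaches $K$ gives
\[
\big|\E U^\delta(M_t,N_t)-\E U^\delta(M_0,N_0)\big|\le\PP(A_t\ge K)+C_\delta\big(K\varepsilon_1(r)+m\,p_{2r}(o,o)\big).
\]
Since $\ip1\varphi=1$, the bound of Lemma~\ref{lem:rec}(a) is uniform in $r$ and $t$. Now combine the three steps, and let $t\to\infty$, $r\to\infty$, $K\to\infty$ and $\delta\to0$, in this order. This gives $\E F_0(X_t)\to U(\theta)$. \qed

\section{Proof of Corollary~\ref{cor:Zd}}\label{sec:cor}

By Deny's theorem \cite{De}, every nonnegative harmonic function of an irreducible random walk on $\Z^d$ is a mixture of exponentials $e^{k\cdot x}$ with $\sum_yp(0,y)e^{k\cdot y}=1$. By symmetry, this sum equals $\sum_yp(0,y)\cosh(k\cdot y)$, so $k=0$. Thus $\mathcal H=[0,\infty)^2$. By Theorem~\ref{thm:inv}, the invariant measures are the mixtures of the $\mu_\theta$.

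Suppose that the walk is transient, and start from $\pi_\theta$. For $r\ge0$, formula \eqref{eq:var} gives
\[
\E\big(P_r\xi_t(x)-\theta_1\big)^2=\gamma\sigma^2\theta_1\theta_2\int_r^{r+t}p_{2s}(0,0)\,ds+\theta_1p_{2r}(0,0),
\]
and similarly for $\eta$. So $\mu_\theta$ has means $\theta$ and finite second moments. By Fatou's lemma, $(P_r\xi(x),P_r\eta(x))\to\theta$ in $L^2(\mu_\theta)$ as $r\to\infty$.

Now start from $\mu_\theta$ and use its invariance. By \eqref{eq:mean}, $\E[\xi(x)\eta(y)]=\E[P_r\xi(x)P_r\eta(y)]$, which tends to $\theta_1\theta_2$. Then \eqref{eq:var} gives, for finitely supported $\varphi\ge0$,
\[
\operatorname{Var}\ip\xi\varphi=\operatorname{Var}\ip\xi{P_r\varphi}+\gamma\sigma^2\theta_1\theta_2\int_0^r\|P_s\varphi\|_2^2\,ds+\theta_1\big(\|\varphi\|_2^2-\|P_r\varphi\|_2^2\big).
\]
Letting $r\to\infty$ and polarizing gives the covariance formula.

Suppose that the walk is recurrent. Theorem~\ref{thm:dich}(b), applied to $\pi_\theta$, gives $\mu_\theta=\int\pi_{\theta'}\,\omega_\theta(d\theta')$. So the invariant measures are the mixtures of the $\pi_\theta$ with $\theta_1\theta_2=0$.

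In either case, under the measure with parameter $\theta$ in the stated family, $(P_r\xi(0),P_r\eta(0))\to\theta$ in probability. Hence a mixture determines its mixing measure. The map from mixing measures to invariant measures is therefore an affine bijection, and the extreme points correspond to point masses.

Finally, let $X_0$ be translation invariant with finite means. Its coordinates are uniformly integrable. By the mean ergodic theorem for the walk, $(P_t\xi_0(x),P_t\eta_0(x))\to\Theta$ in $L^1$ for each $x$. So Theorem~\ref{thm:conv}(b) applies with $g=1$. \qed

\end{document}
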